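\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\fH{\mathfrak{H}}
\def\fb{\mathfrak{b}}

\begin{document}

\title[Disappearing solutions and completeness]
{On disappearing solutions and completeness of root vectors \\
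for non-regular dissipative boundary conditions: \\
the wave equation and the Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wave equation with the boundary condition
$\partial_\nu u+\gamma u_t=0$ in a domain of $\bR^d$, $d\ge2$, with
smooth compact boundary. Majda proved in 1975 that no nonzero solution
vanishes in finite time if the boundary and $\gamma$ are analytic and
$\gamma$ omits the value $1$. We treat the excluded case, in which the
condition absorbs normally incident waves completely. For
$\gamma\equiv1$ we prove that no domain carries a disappearing
solution, and that in every bounded domain the root vectors of the
generator are complete. Both assertions are false for $d=1$. They
also hold for variable $\gamma$ under an explicit condition at its
critical points, which cannot be dropped. Outside a convex obstacle
there are no disappearing solutions for any smooth $\gamma\ge0$.

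For the Maxwell system we construct disappearing solutions under
time-independent dissipative boundary conditions, which answers a
question recorded by Petkov. They exist outside every prolate spheroid
with a scalar impedance, and outside every smooth obstacle with a
matrix impedance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scattering theory for waves that lose energy at the boundary was
developed by Lax and Phillips~\cite{LaxPhi73}. Its basic example is
the problem
\begin{equation}\label{eq:wave}
  u_{tt}=\Delta u \ \text{ in }\ \Omega\times\bR_+,\qquad
  \partial_\nu u+\gamma u_t+\sigma u=0 \ \text{ on }\ \Gamma\times\bR_+ .
\end{equation}
Throughout the paper $\Omega\subset\bR^d$, $d\ge2$, is a bounded or
exterior domain with compact $C^\infty$ boundary $\Gamma$. The unit
normal $\nu$ points out of $\Omega$, the functions
$\gamma,\sigma\in C^\infty(\Gamma)$ are real, and $\gamma\ge0$. The
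main case is $\sigma=0$. Problem~\eqref{eq:wave} is governed by the
operator
\begin{equation}\label{eq:G}
\begin{gathered}
  G(u,v)=(v,\Delta u),\\
  \dom G=\{(u,v)\in H^2(\Omega)\times H^1(\Omega):
  \partial_\nu u+\gamma v+\sigma u=0\text{ on }\Gamma\},
\end{gathered}
\end{equation}
which generates a $C_0$-semigroup $e^{tG}$ in
$\fH=H^1(\Omega)\oplus L^2(\Omega)$.

\begin{definition}
A solution $e^{tG}F$ with $F\ne0$ is called \emph{disappearing} if
$e^{TG}F=0$ for some $T>0$. We call the boundary condition
in~\eqref{eq:wave} \emph{regular} if $\gamma(x)\ne1$ for all
$x\in\Gamma$.
\end{definition}

By the finite speed of propagation, the data of a disappearing
solution have bounded support. So nothing is lost by working in $\fH$
rather than in the homogeneous energy space. We consider two
questions.
\begin{itemize}
\item When does problem~\eqref{eq:wave} have disappearing solutions?
\item For bounded $\Omega$, when are the root vectors of $G$ complete
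in $\fH$?
\end{itemize}

The first question goes back to A.~Majda~\cite{Maj75}. He proved that
there are no disappearing solutions if $\Gamma$ and $\gamma$ are
analytic and the boundary condition is regular. Symmetric systems were
studied by V.~Georgiev~\cite{Geo86}. Disappearing solutions are
invisible in scattering and obstruct the inverse back-scattering
problem, see the survey~\cite{Pet12}. The eigenvalues of $G$ in
exterior domains were located and counted by
V.~Petkov~\cite{Pet16,Pet21}, again for regular conditions; see also
the recent paper~\cite{Pet26} on strictly convex obstacles. A regular
condition is elliptic with a parameter off the coordinate axes, so in
this case the second question is within reach of S.~Agmon's
method~\cite{Agm62}.

Regularity excludes the coefficient $\gamma\equiv1$, that is, the
first order absorbing condition $\partial_\nu u+u_t=0$, which is used
to truncate unbounded domains~\cite{EngMaj77}. Once $\gamma$ takes the
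value $1$, ellipticity with a parameter fails on \emph{every} ray of
the left half-plane. For $d=1$, $\gamma\equiv1$, $\sigma=0$, every
solution on an interval becomes constant in finite time, and $G$ has
no nonzero eigenvalues. To our knowledge, neither question has been
answered for $\gamma\equiv1$ in general domains of dimension $d\ge2$.

In the variables $u_t\pm u_x$ this one-dimensional example is a Dirac
system with degenerate boundary conditions. A.A.~Lunyov and
M.M.~Malamud~\cite{LunMal15}, continuing~\cite{MalOri12}, showed how a
lower order term restores completeness for such first order systems.
When the leading coefficient of the characteristic determinant
vanishes, they compute the next one, which depends only on the values
of the potential at the endpoints. If it is nonzero, only a power of
the spectral parameter is lost, and the Phragm\'en--Lindel\"of theorem
still applies.

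We carry this idea over to problem~\eqref{eq:wave}. The determinant is
replaced by an operator on $\Gamma$, and the endpoint values of the
potential are replaced by the function
\begin{equation}\label{eq:omega}
  \omega:=\kappa_1+\dots+\kappa_{d-1}+2\sigma .
\end{equation}
Here $\kappa_j$ are the principal curvatures of $\Gamma$, taken
positive when $\Omega$ is the exterior of a ball. The new difficulty
is that $\omega$ may change sign and may vanish on an open set. On
such a set the second coefficient degenerates together with the first
one.

Our first main result is Theorem~\ref{th:main}. It shows that for
$\gamma\equiv1$ it is enough that $\omega$ be nonzero at one point of
each component of $\Gamma$. For $\sigma=0$ this is always so. Hence
\emph{the condition $\partial_\nu u+u_t=0$ admits no disappearing
solutions in any domain, and its root vectors are complete in every
bounded domain.} The theorem also covers every $\gamma$ whose critical
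points at the level $1$ are nondegenerate, except for local maxima
that satisfy an explicit resonance relation. A single resonant maximum
can produce disappearing solutions and an infinite defect
(Proposition~\ref{prop:plane}). Finally, the theorem excludes
disappearing solutions outside a convex obstacle \emph{with no
restriction on $\gamma$}.

Our second main result concerns the Maxwell system. F.~Colombini,
V.~Petkov and J.~Rauch~\cite{CPR11} constructed exponentially decaying
solutions outside a ball, and disappearing solutions for boundary
conditions that depend on time; see also~\cite{CPR14,CPR16}. For
time-independent dissipative conditions the existence of disappearing
solutions is recorded as an open problem in~\cite{Pet12}.
Theorem~\ref{th:maxwell} \emph{solves this problem in the
affirmative}, even for a strictly convex analytic obstacle and a
scalar analytic impedance.

In Section~\ref{sec:prelim} we reduce both questions to a polynomial
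lower bound for the characteristic operator. Its asymptotic expansion
is found in Section~\ref{sec:asymp}, and the resulting operator pencil
on $\Gamma$ is estimated in Section~\ref{sec:pencil}.
Section~\ref{sec:main} contains the main theorem and the
counterexamples. Section~\ref{sec:maxwell} deals with the Maxwell
system.

\medskip
\noindent{\bf Notation.} $\Delta_\Gamma$ is the Laplace--Beltrami
operator of $\Gamma$, and
$\|f\|_s:=\|(1-\Delta_\Gamma)^{s/2}f\|_{L^2(\Gamma)}$. The pairing
$\langle f,g\rangle=\int_\Gamma fg\,dS$ is \emph{bilinear}. For
$0<\eps<\pi/4$ and $R\ge1$ we put
\[
  S_{\eps,R}:=\{\mu:\ |\mu|>R,\ \eps\le\arg\mu\le\pi/2-\eps\},
  \qquad \theta:=\arg\mu .
\]
Positive constants $c,C$ may depend on $\eps,\Omega,\gamma,\sigma$,
but not on $\mu$.

\section{Preliminaries}\label{sec:prelim}

For $\mu\in S_{\eps,1}$ and $u,v\in H^1(\Omega)$ let
\[
  \fb_\mu(u,v):=\int_\Omega(\nabla u\cdot\nabla v+\mu^2uv)\,dx,\qquad
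  \|u\|_{(\mu)}^2:=\int_\Omega(|\nabla u|^2+|\mu|^2|u|^2)\,dx .
\]
Then
\begin{equation}\label{eq:coerc}
  |\fb_\mu(u,v)|\le\|u\|_{(\mu)}\|v\|_{(\mu)},\qquad
  \Re\bigl(e^{-i\theta}\fb_\mu(u,\ol u)\bigr)=\cos\theta\,\|u\|_{(\mu)}^2 .
\end{equation}
By the Lax--Milgram lemma, each $f\in H^{1/2}(\Gamma)$ is the trace of
a unique $u_f\in H^1(\Omega)$ such that $\fb_\mu(u_f,v)=0$ for all
$v\in H^1_0(\Omega)$. If $v\in H^1(\Omega)$ has trace $f$, then
$\fb_\mu(u_f,\ol{u_f})=\fb_\mu(u_f,\ol v)$. Taking $v$ from a fixed
extension operator, we get
\begin{equation}\label{eq:uf}
  \|u_f\|_{(\mu)}\le C|\mu|\,\|f\|_{1/2}.
\end{equation}
The Dirichlet-to-Neumann map is defined by
$\langle N(\mu)f,g\rangle:=\fb_\mu(u_f,u_g)$. For
$f\in H^{3/2}(\Gamma)$ we have $u_f\in H^2(\Omega)$ and
$N(\mu)f=\partial_\nu u_f$. We call
\begin{equation}\label{eq:D}
  \cD(\mu):=N(\mu)-\mu\gamma+\sigma
\end{equation}
the \emph{characteristic operator}. The function $e^{-\mu t}u_f$
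solves~\eqref{eq:wave} if and only if $\cD(\mu)f=0$.

We need the following classical theorem.

\begin{proposition}[{\cite[Theorem XI.9.29, Corollary XI.9.31]{DunSch63}}]
\label{prop:DS}
Let $A$ be a densely defined operator in a Hilbert space whose
resolvent belongs to a Schatten class $\mathfrak S_p$, $p<\infty$.
Suppose that finitely many rays divide the plane into angles smaller
than $\pi/p$, and that on each of them $(A-\lambda)^{-1}$ exists for
large $|\lambda|$ and has polynomially bounded norm. Then the root
vectors of $A$ are complete.
\end{proposition}

The next statement plays the part of the general completeness theorem
of~\cite[Section 2]{LunMal15}.

\begin{theorem}\label{th:general}
Suppose that for every $\eps\in(0,\pi/4)$ there are $C,R,s\ge1$ such
that
\begin{equation}\label{eq:lower}
  \|f\|_1\le C|\mu|^s\|\cD(\mu)f\|_0,\qquad
  f\in H^{3/2}(\Gamma),\quad\mu\in S_{\eps,R}.
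\end{equation}
Then problem~\eqref{eq:wave} has no disappearing solutions. If
$\Omega$ is bounded, then the root vectors of $G$ are complete in
$\fH$.
\end{theorem}

\begin{proof}
\textbf{(i)} We first show that
\begin{equation}\label{eq:apriori}
  \|U\|_\fH\le C|\mu|^{s+2}\|(G+\mu)U\|_\fH,\qquad U\in\dom G,
\end{equation}
whenever $\mu$ or $\ol\mu$ lies in $S_{\eps,R}$. Since $G$ commutes
with complex conjugation, we may take $\mu\in S_{\eps,R}$. Let
$U=(u,v)$ and $(G+\mu)U=F=(F_1,F_2)$. Then $v=F_1-\mu u$ and
\[
  (\Delta-\mu^2)u=F_2-\mu F_1\ \text{ in }\Omega,\qquad
  \partial_\nu u-\mu\gamma u+\sigma u=-\gamma F_1\ \text{ on }\Gamma .
\]
Put $f=u|_\Gamma$ and $z=u-u_f\in H^2(\Omega)\cap H^1_0(\Omega)$.
Since $(\Delta-\mu^2)z=F_2-\mu F_1$, relations~\eqref{eq:coerc} give
$\|z\|_{(\mu)}\le C\|F\|$. Hence $\|\Delta z\|_{L^2}\le C|\mu|\|F\|$,
and $\|z\|_{H^2}\le C|\mu|\|F\|$ by elliptic regularity. As
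$\cD(\mu)f=-\gamma F_1-\partial_\nu z$, we obtain
$\|\cD(\mu)f\|_0\le C|\mu|\|F\|$. Now~\eqref{eq:lower}
and~\eqref{eq:uf} yield $\|u\|_{(\mu)}\le C|\mu|^{s+2}\|F\|$,
and~\eqref{eq:apriori} follows.

\textbf{(ii)} Let $e^{TG}F=0$. The function
$U(\mu):=\int_0^Te^{\mu t}e^{tG}F\,dt$ is entire of exponential type,
takes values in $\dom G$, and satisfies $(G+\mu)U(\mu)=-F$.
By~\eqref{eq:apriori} it is polynomially bounded on the rays
$\arg\mu=\pm\pi/4$. It tends to zero along the ray $\arg\mu=\pi$.
These three rays divide the plane into angles smaller than $\pi$. By
the Phragm\'en--Lindel\"of and Liouville theorems $U$ is a polynomial.
Thus $U\equiv0$ and $F=0$.

\textbf{(iii)} Let $\Omega$ be bounded. The embedding of
$H^2(\Omega)\times H^1(\Omega)$ into $\fH$ belongs to $\mathfrak S_p$
for $p>d$, and so does the resolvent of $G$. The resolvent is bounded
at infinity on each ray of the open right half-plane, because $G$
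generates a semigroup. The spectrum of $G$ consists of eigenvalues.
So, by~\eqref{eq:apriori}, on each nonreal ray of the open left
half-plane the resolvent exists far from the origin and is
polynomially bounded. Proposition~\ref{prop:DS} completes the proof.
\end{proof}

\begin{remark}
The Phragm\'en--Lindel\"of argument for backward uniqueness in
step~(ii) is that of Lasiecka, Renardy and Triggiani~\cite{LRT01}.
\end{remark}

\section{Asymptotic behavior of the characteristic operator}
\label{sec:asymp}

Let $\mu\in S_{\eps,1}$. Define $N_0:=(\mu^2-\Delta_\Gamma)^{1/2}$ by
the spectral theorem, using the principal branch. This operator is
symmetric with respect to $\langle\cdot,\cdot\rangle$. On the
eigenspace where $-\Delta_\Gamma=\xi^2$ it is multiplication by
$n=(\mu^2+\xi^2)^{1/2}$. Put $\Lambda=(|\mu|^2+\xi^2)^{1/2}$. Since
$0\le\arg n\le\theta$ and $2\theta\le\pi-2\eps$, we have
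\begin{equation}\label{eq:n}
  c\Lambda\le\Re n\le|n|\le\Lambda,\qquad
  |n-\mu|=\frac{\xi^2}{|n+\mu|}\le\frac{C\xi^2}{\Lambda}.
\end{equation}
Remainders will be measured in the norm
\[
  [f]:=\|(1-\Delta_\Gamma)^{1/2}(|\mu|^2-\Delta_\Gamma)^{-1/2}f\|_0 .
\]
It satisfies
\begin{equation}\label{eq:bracket}
  |\mu|^{-1}\|f\|_0\le[f]\le\min\{\|f\|_0,\ |\mu|^{-1}\|f\|_1\},
  \qquad [N_0f]\le\|f\|_1 .
\end{equation}
We also put
\begin{equation}\label{eq:K}
  \kappa:=\sum_j\kappa_j,\qquad
  K:=\frac{\kappa^2}4-\frac12\sum_j\kappa_j^2 .
\end{equation}

\begin{proposition}\label{prop:DN}
For $\mu\in S_{\eps,1}$ we have
\begin{equation}\label{eq:DN}
  N(\mu)=N_0+\frac\kappa2+\frac K{2\mu}+R(\mu),\qquad
  |\langle R(\mu)f,g\rangle|\le C\,[f]\,[g].
\end{equation}
\end{proposition}

\begin{proof}
By density it suffices to consider smooth $f$ and $g$.

\textbf{(i)} Parametrize a collar of $\Gamma$ in $\ol\Omega$ by
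$(x,y)\mapsto x-y\nu(x)$, where $x\in\Gamma$ and $0\le y\le\delta$.
The volume element is $J\,dS\,dy$ with $J=\prod_j(1+y\kappa_j)$. Let
$u=J^{-1/2}w$ and $u'=J^{-1/2}w'$ in the collar, with $u$ supported in
$\{y<\delta\}$. Writing $l=\partial_y\log J$, we have
\[
  J\,\partial_yu\,\partial_yu'
  =\partial_yw\,\partial_yw'-\tfrac l2\,\partial_y(ww')+\tfrac{l^2}4\,ww' .
\]
Integrate the middle term by parts. At $y=0$ we have $l=\kappa$ and
$l^2/4+\partial_yl/2=K$. The metric of the level surface $\{y=\rm const\}$
differs from that of $\Gamma$ by $O(y)$, and $\nabla_\Gamma J=O(y)$.
Therefore
\begin{equation}\label{eq:form}
  \fb_\mu(u,u')=\fb^0_\mu(w,w')+\frac12\int_\Gamma\kappa\,ww'\,dS
  +\iint Kww'+p(w,w').
\end{equation}
Here $\iint$ is the integral over $\Gamma\times\bR_+$ with respect to
$dS\,dy$, and
\begin{gather*}
  \fb^0_\mu(w,w')=\iint\bigl(\partial_yw\,\partial_yw'
  +\nabla_\Gamma w\cdot\nabla_\Gamma w'+\mu^2ww'\bigr),\\
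  |p(w,w')|\le C\iint y\,(|w|+|\nabla_\Gamma w|)(|w'|+|\nabla_\Gamma w'|).
\end{gather*}

\textbf{(ii)} Fix a smooth function $\chi(y)$, $0\le\chi\le1$, which
is supported in $[0,\delta)$ and equals $1$ on $[0,\delta/2]$. Put
$w_f:=\chi(y)e^{-yN_0}f$. Integration by parts gives
\begin{equation}\label{eq:b0}
  \fb^0_\mu(w_f,w')=\langle N_0f,w'|_{y=0}\rangle-\iint r_fw',\qquad
  r_f:=(\chi''-2\chi'N_0)e^{-yN_0}f .
\end{equation}
Expanding $f$ in eigenfunctions of $\Delta_\Gamma$ and
using~\eqref{eq:n}, \eqref{eq:bracket}, we find
\begin{gather}
  \iint y^m(|w_f|^2+|\nabla_\Gamma w_f|^2)\le C|\mu|^{1-m}[f]^2,
  \qquad m\in\{1,2\},\label{eq:w1}\\
  \iint\bigl(|w_f|^2+|e^{-\mu y}f|^2\bigr)\le C|\mu|[f]^2,\qquad
  \iint|r_f|^2\le C|\mu|^{-1}[f]^2,\label{eq:w2}\\
  \iint|w_f-e^{-\mu y}f|^2\le C|\mu|^{-1}[f]^2 .\label{eq:w3}
\end{gather}
Indeed, the contributions of the region $y\ge\delta/2$ are
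$O(e^{-c|\mu|})\|f\|_0^2$. For~\eqref{eq:w3} we also use
$|e^{-ny}-e^{-\mu y}|\le C\min\{1,\xi y\}\,e^{-c|\mu|y}$. The square
of the right-hand side has integral at most
$C|\mu|^{-1}\xi^2\Lambda^{-2}$.

Let $v_f:=J^{-1/2}w_f$, extended by zero to $\Omega$. Insert
$w=w_f$, $w'=w_g$ into~\eqref{eq:form}, and note that
$\iint Ke^{-2\mu y}fg=(2\mu)^{-1}\langle Kf,g\rangle$.
Then~\eqref{eq:b0}--\eqref{eq:w3} give
\begin{equation}\label{eq:vfvg}
  \fb_\mu(v_f,v_g)=\Bigl\langle\Bigl(N_0+\frac\kappa2+\frac K{2\mu}\Bigr)f,\,g
  \Bigr\rangle+O([f][g]).
\end{equation}

\textbf{(iii)} The difference $z_f:=v_f-u_f$ lies in $H^1_0(\Omega)$.
For $v\in H^1_0(\Omega)$ the boundary terms in~\eqref{eq:form}
and~\eqref{eq:b0} vanish. Hence~\eqref{eq:w1} with $m=2$
and~\eqref{eq:w2} yield
\[
  |\fb_\mu(z_f,v)|=|\fb_\mu(v_f,v)|\le C[f]\,\|v\|_{(\mu)} .
\]
By~\eqref{eq:coerc}, $\|z_f\|_{(\mu)}\le C[f]$. Finally,
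$\fb_\mu(u_f,u_g)=\fb_\mu(v_f,v_g)-\fb_\mu(z_f,z_g)$. Together
with~\eqref{eq:vfvg} this proves~\eqref{eq:DN}.
\end{proof}

On a fixed smooth function, \eqref{eq:DN} says that
$\cD(\mu)=\mu(1-\gamma)+\omega/2+O(|\mu|^{-1})$. This is the analogue
of the two-term expansion of the determinant in~\cite{LunMal15}. To
deal with all functions at once, we remove the square root.

\begin{lemma}\label{lem:comm}
The operator $Q:=\mu(N_0\gamma-\gamma N_0)$ satisfies
\[
  \|Qf\|_0\le C\|f\|_1,\qquad\langle Qf,g\rangle=-\langle f,Qg\rangle,
  \qquad f,g\in H^1(\Gamma).
\]
\end{lemma}

\begin{proof}
The second relation follows from the symmetry of $N_0$. Next,
$N_0Q+QN_0=\mu X$, where $X=\gamma\Delta_\Gamma-\Delta_\Gamma\gamma$
is a first order differential operator independent of $\mu$.
Differentiating $e^{-yN_0}Qe^{-yN_0}f$ in $y$, we get for smooth $f$
\[
  Qf=\mu\int_0^\infty e^{-yN_0}Xe^{-yN_0}f\,dy .
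\]
By~\eqref{eq:n}, the norm of $e^{-yN_0}$ in each $H^s(\Gamma)$ is at
most $e^{-c|\mu|y}$. This gives the estimate.
\end{proof}

\begin{corollary}\label{cor:pencil}
Let
\begin{equation}\label{eq:T}
\begin{gathered}
  T(\mu):=-\Delta_\Gamma+\mu^2a+\mu b+k-Q,\\
  a:=1-\gamma^2,\qquad b:=\frac{1+\gamma}2\,\omega,\qquad
  k:=\frac{1+\gamma}2\,K .
\end{gathered}
\end{equation}
Then for $\mu\in S_{\eps,1}$ and $f\in H^1(\Gamma)$
\begin{equation}\label{eq:TD}
  \|T(\mu)f\|_{-1}\le C|\mu|\,\|\cD(\mu)f\|_0+C|\mu|^{-1}\|f\|_1 .
\end{equation}
\end{corollary}

\begin{proof}
We have $(N_0+\mu\gamma)(N_0-\mu\gamma)=-\Delta_\Gamma+\mu^2a-Q$.
Hence~\eqref{eq:DN} gives
\[
  (N_0+\mu\gamma)\cD(\mu)=T(\mu)
  +(N_0-\mu)\Bigl(\frac\omega2+\frac K{2\mu}\Bigr)+(N_0+\mu\gamma)R(\mu).
\]
The last two terms have norm $O(|\mu|^{-1})$ as operators from
$H^1(\Gamma)$ to $H^{-1}(\Gamma)$. For the first one this follows from
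$|n-\mu|\le C\xi^2/|\mu|$. For the second one, \eqref{eq:bracket}
gives
\[
  |\langle R(\mu)f,(N_0+\mu\gamma)g\rangle|
  \le C[f]\bigl([N_0g]+|\mu|[\gamma g]\bigr)\le C|\mu|^{-1}\|f\|_1\|g\|_1 .
\]
It remains to note that $\|(N_0+\mu\gamma)g\|_{-1}\le C|\mu|\|g\|_0$.
\end{proof}

\section{Estimates for the boundary pencil}\label{sec:pencil}

The operator $T(\mu)$ acts separately on each connected component of
$\Gamma$. In this section we fix a component $\Gamma'$, and all
functions, norms and gradients refer to $\Gamma'$. In view
of~\eqref{eq:TD}, our aim is the estimate
\begin{equation}\label{eq:goal}
  \|f\|_1\le o(|\mu|)\,\|T(\mu)f\|_{-1}
  \quad\text{as}\quad\mu\to\infty,\ \ \mu\in S_{\eps,1},
\end{equation}
uniformly in $f\in H^1(\Gamma')$. The proofs argue by contradiction.
We omit the index of a sequence and pass to subsequences without
further mention.

\subsection{The case $\gamma\equiv1$}

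Here $T(\mu)=-\Delta_\Gamma+K+\mu\omega$. Its inverse need not stay
bounded, since zero may be a Dirichlet eigenvalue of
$-\Delta_\Gamma+K$ on the set $\{\omega=0\}$. The point of the next
lemma is that a corresponding eigenfunction, extended by zero, cannot
belong to $H^2$. This limits the growth of the inverse to $o(|\mu|)$.

\begin{lemma}\label{lem:A}
If $\gamma\equiv1$ and $\omega\not\equiv0$ on $\Gamma'$,
then~\eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Put $L:=-\Delta_\Gamma+K$ and
$\ell(f,g):=\int(\nabla f\cdot\nabla\ol g+Kf\ol g)\,dS$. By Rellich's
theorem,
\begin{equation}\label{eq:rellich}
  \|f\|_1=1,\quad f\rightharpoonup0\text{ in }H^1
  \quad\Longrightarrow\quad\ell(f,f)\to1 .
\end{equation}
Introduce the closed subspaces of $H^1(\Gamma')$
\[
  \mathcal X:=\{g:\ \omega g=0\},\qquad
  \cN:=\{g\in\mathcal X:\ \ell(g,\varphi)=0\text{ for all }\varphi\in\mathcal X\}.
\]

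\textbf{(i)} We claim that $\cN\cap H^2(\Gamma')=\{0\}$. Let $g$
belong to this intersection. For every smooth $\psi$ we have
$\psi g\in\mathcal X$, so $\int(Lg)\,\ol{\psi g}\,dS=0$. Thus $Lg=0$
a.e.\ on $\{g\ne0\}$. The first and second derivatives of an $H^2$
function vanish a.e.\ on its zero set. Hence $Lg=0$ a.e.\ on
$\Gamma'$. But $g$ vanishes on the nonempty open set $\{\omega\ne0\}$,
and $\Gamma'$ is connected. By unique continuation for second order
elliptic equations~\cite{Aro57}, $g=0$.

\textbf{(ii)} Suppose that~\eqref{eq:goal} fails. Then there are
sequences $\mu\to\infty$ in $S_{\eps,1}$ and $f$ such that
\begin{equation}\label{eq:quasi}
  \|f\|_1=1,\qquad e:=Lf+\mu\omega f,\qquad\|e\|_{-1}=O(|\mu|^{-1}).
\end{equation}
Pairing with $\ol f$ gives
$\ell(f,f)+\mu\int\omega|f|^2dS=O(|\mu|^{-1})$. Both $\ell(f,f)$ and
the integral are real, and $\Im\mu\ge c|\mu|$. Therefore
\begin{equation}\label{eq:lff}
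  \ell(f,f)=O(|\mu|^{-1}).
\end{equation}
Moreover, \eqref{eq:quasi} shows that
$|\ell(f,\varphi)|\le C|\mu|^{-1}\|\varphi\|_1$ for
$\varphi\in\mathcal X$, and that $\|\omega f\|_{-1}=O(|\mu|^{-1})$.

Write $f=g+w$, where $g\in\cN$ and $w$ is orthogonal to $\cN$ in
$H^1$. Since $\ell(g,g)=0$, we have
$\ell(w,w)=\ell(f,f)-2\Re\ell(f,g)$. Consequently,
\begin{equation}\label{eq:w}
\begin{gathered}
  \ell(w,w)=O(|\mu|^{-1}),\qquad\|\omega w\|_{-1}=O(|\mu|^{-1}),\\
  |\ell(w,\varphi)|\le C|\mu|^{-1}\|\varphi\|_1,\qquad\varphi\in\mathcal X .
\end{gathered}
\end{equation}

\textbf{(iii)} Let us show that
\begin{equation}\label{eq:wsmall}
  \|w\|_1^2=O(|\mu|^{-1}).
\end{equation}
Otherwise we may assume that $|\mu|\|w\|_1^2\to\infty$ and that
$\hat w:=w/\|w\|_1$ converges weakly in $H^1$. By the last two
relations in~\eqref{eq:w} the limit belongs to $\cN$. It is also
orthogonal to $\cN$, so it is zero. The first relation
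in~\eqref{eq:w} gives $\ell(\hat w,\hat w)\to0$, which
contradicts~\eqref{eq:rellich}.

\textbf{(iv)} Pair the equation in~\eqref{eq:quasi} with
$\omega\ol f=\omega\ol w$ and take imaginary parts:
\[
  \Im\mu\,\|\omega f\|_0^2=\Im\langle e,\omega\ol w\rangle
  -\Im\int\ol f\,\nabla f\cdot\nabla\omega\,dS .
\]
We have $\nabla\omega=0$ a.e.\ on $\{\omega=0\}$, and $f=w$ on the
open set $\{\omega\ne0\}$. So $f$ may be replaced by $w$ in the last
integral. By~\eqref{eq:wsmall} the right-hand side is
$O(|\mu|^{-1})$. Thus $\mu\omega f$ is bounded in $L^2$.

Let $f_\infty$ be a weak limit of $f$ in $H^1$. Since $w\to0$, we have
$f_\infty\in\cN$. Since $Lf=e-\mu\omega f$, we have
$Lf_\infty\in L^2$, and so $f_\infty\in H^2$. By step~(i),
$f_\infty=0$. Now~\eqref{eq:lff} contradicts~\eqref{eq:rellich}.
\end{proof}

\subsection{Critical points at the level $1$}

\begin{definition}\label{def:nonres}
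A point $x\in\Gamma$ is called \emph{singular} if $\gamma(x)=1$ and
$\nabla\gamma(x)=0$. Let $-\alpha_1,\dots,-\alpha_{d-1}$ be the
eigenvalues of the Hessian of $\gamma$ at such a point. We call $x$
\emph{nonresonant} if one of the following holds:

(a) $\omega(x)>0$;

(b) all $\alpha_j$ are nonzero and at least one of them is negative;

(c) all $\alpha_j$ are positive and
\begin{equation}\label{eq:nonres}
  \omega(x)+\sum_{j=1}^{d-1}(2m_j+1)\sqrt{\alpha_j}\ne0
  \quad\text{for all integers}\quad m_1,\dots,m_{d-1}\ge0 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:B}
If all singular points of $\Gamma'$ are nonresonant, then
$\|f\|_1\le C\|T(\mu)f\|_{-1}$ for large $\mu\in S_{\eps,1}$. In
particular, \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Put $h:=|\mu|^{-1/2}$ and
$\|f\|_{1,h}^2:=\|f\|_0^2+\|h\nabla f\|_0^2$, and let
$\|\cdot\|_{-1,h}$ be the dual norm. We have $h^2T(\mu)=P+h^2(k-Q)$,
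where
\[
  P:=-h^2\Delta_\Gamma+e^{2i\theta}h^{-2}a+e^{i\theta}b .
\]
By Lemma~\ref{lem:comm}, $\|h^2(k-Q)f\|_0\le Ch\|f\|_{1,h}$. Also
$h\|f\|_1\le\|f\|_{1,h}$ and $h\|g\|_{-1,h}\le\|g\|_{-1}$. So it
suffices to prove that $\|f\|_{1,h}\le C\|Pf\|_{-1,h}$ for small $h$.

\textbf{(i)} Suppose that $h\to0$, $\|f\|_{1,h}=1$ and
$\|Pf\|_{-1,h}\le\eta$, where $0<\eta\to0$. Then
$Pf=g+h\Div Y$ for a function $g$ and a vector field $Y$ with
$\|g\|_0^2+\|Y\|_0^2\le\eta^2$. The identity
\[
  -\Im\bigl(e^{-2i\theta}\langle Pf,\ol f\rangle\bigr)
  =\sin2\theta\,\|h\nabla f\|_0^2+\sin\theta\int b|f|^2dS
\]
shows that $\|f\|_0\ge c$. The function
$\rho:=|f|^2+|h\nabla f|^2+\eta^{-2}(|g|^2+|Y|^2)$ has integral at
most $2$. There is a point $x_h\in\Gamma'$ such that
\begin{equation}\label{eq:point}
  \int\Bigl(1+\frac{\dist(x,x_h)}h\Bigr)^{-d}\rho(x)\,dS
  \le C\int_{\dist(x,x_h)<h}|f|^2dS .
\end{equation}
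Indeed, integrate both integrals with respect to $x_h$. The left one
gives at most $Ch^{d-1}$, and the right one gives at least $ch^{d-1}$.

\textbf{(ii)} We may assume that $x_h\to x_0$ and that $\theta$
converges; we keep the letter $\theta$ for the limit. Identify the
tangent spaces near $x_0$ with $\bR^{d-1}$ by an orthonormal frame.
Let $\varphi_h(z)$ be the multiple of $f(\exp_{x_h}(hz))$ with norm
$1$ in $L^2(\{|z|<1\})$. By~\eqref{eq:point}, we may assume that
$\varphi_h$ converges weakly in $H^1_{\rm loc}(\bR^{d-1})$ and
strongly in $L^2_{\rm loc}$ to a function $\varphi\ne0$, and
\begin{equation}\label{eq:tempered}
  \int(1+|z|)^{-d}(|\varphi|^2+|\nabla\varphi|^2)\,dz<\infty .
\end{equation}
By~\eqref{eq:point} again, $g$ and $Y$, rescaled in the same way, tend
to zero in $L^2_{\rm loc}$.

Locally uniformly in $z$ we have
$h^{-2}a(\exp_{x_h}(hz))=p_h(z)+O(h)$, where $p_h$ is the Taylor
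polynomial of degree two. Its quadratic part is bounded. If its affine
part were unbounded, we could divide the rescaled equation by the norm
of that part and pass to the limit. This would give $q\varphi=0$ with
a nonzero affine function $q$, which is impossible. Hence
$a(x_h)=O(h^2)$ and $\nabla a(x_h)=O(h)$, so $x_0$ is singular.
Moreover, we may assume that $p_h$ converges to a real polynomial $p$,
and then
\begin{equation}\label{eq:limit}
  -\Delta\varphi+e^{2i\theta}p(z)\varphi+e^{i\theta}\omega(x_0)\varphi=0
  \quad\text{in }\bR^{d-1}.
\end{equation}

\textbf{(iii)} Let $\omega(x_0)>0$. Put $\psi=e^{-\delta|z|}$ and
test~\eqref{eq:limit} with $e^{-2i\theta}\psi^2\ol\varphi$, which is
allowed by~\eqref{eq:tempered}. The imaginary part gives, in the norms
of $L^2(\bR^{d-1})$,
\[
  \sin2\theta\,\|\psi\nabla\varphi\|^2+\omega(x_0)\sin\theta\,\|\psi\varphi\|^2
  \le2\delta\,\|\psi\nabla\varphi\|\,\|\psi\varphi\| .
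\]
For small $\delta>0$ this forces $\varphi=0$, a contradiction.

\textbf{(iv)} Let (b) or (c) hold at $x_0$. Then $x_0$ is a
nondegenerate critical point of $a$, so $\nabla a(x_h)=O(h)$ implies
$\dist(x_h,x_0)=O(h)$. Since $a(x_0)=0$, after a translation and a
rotation we have $p(z)=\sum\alpha_jz_j^2$. For $\alpha_j<0$ put
$\sqrt{\alpha_j}:=-i|\alpha_j|^{1/2}$. Then all the numbers
$\tau_j:=e^{i\theta}\sqrt{\alpha_j}$ have positive real parts. Let
$H_m$ be the Hermite polynomials, and let
\[
  \Phi_m(z):=\prod_jH_{m_j}(\sqrt{\tau_j}\,z_j)\,e^{-\tau_jz_j^2/2},
  \qquad m\in\bZ_+^{d-1}.
\]
These Schwartz functions are eigenfunctions of the operator
in~\eqref{eq:limit}, with eigenvalues
$e^{i\theta}\bigl(\omega(x_0)+\sum(2m_j+1)\sqrt{\alpha_j}\bigr)$. None
of them is zero: in case (b) the bracket is not real, and in case (c)
we use~\eqref{eq:nonres}. Hence $\int\varphi\,\Phi_m\,dz=0$ for all
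$m$, that is, all moments of $\varphi\Phi_0$ vanish.
By~\eqref{eq:tempered} the Fourier transform of $\varphi\Phi_0$ is
entire, so it vanishes identically. Again $\varphi=0$.
\end{proof}

\subsection{Convex components}

\begin{lemma}\label{lem:C}
If $\sigma\ge0$ and all $\kappa_j\ge0$ on $\Gamma'$, then
$\|f\|_1\le C\|T(\mu)f\|_{-1}$ for large $\mu\in S_{\eps,1}$. In
particular, \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
At a point of $\Gamma'$ farthest from the origin all $\kappa_j$ are
nonzero. So $b\ge0$ and $b\not\equiv0$. Where $b=0$, all $\kappa_j$
vanish, and hence $k=0$.

Suppose that $\mu\to\infty$, $\|f\|_1=1$ and $\|T(\mu)f\|_{-1}\to0$.
We may assume that $f$ converges to $f_\infty$ weakly in $H^1$ and
strongly in $L^2$. Dividing $T(\mu)f$ by $\mu^2$, we get
$af_\infty=0$. Thus $\gamma f_\infty=f_\infty$, and therefore
$\langle Qf_\infty,\ol{f_\infty}\rangle=0$. By Lemma~\ref{lem:comm},
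\[
  \langle Qf,\ol f\rangle=\langle Qf,\ol f-\ol{f_\infty}\rangle
  -\langle f-f_\infty,Q\ol{f_\infty}\rangle\to0 .
\]
The imaginary part of $e^{-2i\theta}\langle T(\mu)f,\ol f\rangle$ now
gives
\[
  \sin2\theta\int(|\nabla f|^2+k|f|^2)\,dS
  +|\mu|\sin\theta\int b|f|^2dS\to0 .
\]
It follows first that $bf_\infty=0$, then that $kf_\infty=0$, and then
that $\|\nabla f\|_0\to0$. So $f_\infty$ is a nonzero constant with
$bf_\infty=0$, which is impossible.
\end{proof}

\section{Explicit results for the wave equation}\label{sec:main}

\subsection{Sufficient conditions}

We can now state the main result in terms of $\gamma$, $\sigma$ and
the curvatures of $\Gamma$.

\begin{theorem}\label{th:main}
Let $\omega$ be given by~\eqref{eq:omega}. Assume that each connected
component $\Gamma'$ of $\Gamma$ satisfies at least one of the
following conditions:

(A) $\gamma\equiv1$ and $\omega\not\equiv0$ on $\Gamma'$;

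(B) all singular points of $\Gamma'$, if there are any, are
nonresonant;

(C) $\sigma\ge0$ and all $\kappa_j\ge0$ on $\Gamma'$.

Then problem~\eqref{eq:wave} has no disappearing solutions. If
$\Omega$ is bounded, then the root vectors of $G$ are complete in
$H^1(\Omega)\oplus L^2(\Omega)$.
\end{theorem}

\begin{proof}
Fix $\eps$. By Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:C},
estimate~\eqref{eq:goal} holds on each component, and hence on
$\Gamma$. Combining it with~\eqref{eq:TD}, we obtain
\[
  \|f\|_1\le o(|\mu|^2)\,\|\cD(\mu)f\|_0+o(1)\,\|f\|_1 .
\]
So~\eqref{eq:lower} holds with $s=2$ and large $R$, and
Theorem~\ref{th:general} applies.
\end{proof}

\begin{corollary}\label{cor:main}
Let $\sigma=0$. The conclusions of Theorem~\ref{th:main} hold in each
of the following cases:

(i) $\Omega$ is arbitrary and $\gamma$ is constant, in particular
$\gamma\equiv1$;

(ii) $\Omega$ is arbitrary and $1$ is not a critical value of
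$\gamma$;

(iii) $\Omega$ is the exterior of a convex obstacle and $\gamma$ is
arbitrary.
\end{corollary}

\begin{proof}
At a point of a component $\Gamma'$ farthest from the origin, all
principal curvatures are nonzero and have the same sign. Since
$d\ge2$, we get $\omega\not\equiv0$ on $\Gamma'$. So (A) holds for
$\gamma\equiv1$. For the other constants, and in case (ii), there are
no singular points. In case (iii) condition (C) holds.
\end{proof}

\begin{remark}
Case (ii) contains the theorem of Majda quoted in the Introduction,
without analyticity. It also allows $\gamma$ to cross the value $1$,
and it holds for an open dense set of smooth coefficients
$\gamma\ge0$. Estimate~\eqref{eq:apriori} shows in addition that,
under the assumptions of Theorem~\ref{th:main}, the large eigenvalues
of $G$ lie in arbitrarily small angles about the imaginary axis and
the negative half-axis. For regular conditions in exterior domains
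much finer regions are known~\cite{Pet16}.
\end{remark}

\begin{remark}
For real $\mu$, the operator $-\Delta_\Gamma+\mu\kappa$ is known as
the effective Hamiltonian for the lowest eigenvalues of the Robin
Laplacian with a large parameter, see Pankrashkin and
Popoff~\cite{PanPop16}. Discrete conditions of the
type~\eqref{eq:nonres} occur in Tr\`eves's work~\cite{Tre74} on
uniqueness in a doubly characteristic Cauchy problem.
\end{remark}

\subsection{The assumptions cannot be dropped}

We use progressing waves. This is the traditional source of
disappearing solutions of the scalar equation (cf.~\cite{Maj75}), and
we claim no novelty for the device.

\begin{lemma}\label{lem:defect}
Let $\Omega$ be bounded, and let $\ker e^{TG}$ be infinite-dimensional
for some $T>0$. Then the closed span of the root vectors of $G$ has
infinite codimension.
\end{lemma}

\begin{proof}
For $F=(u,v)$ and $F'=(u',v')$ put
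\[
  \beta(F,F'):=\int_\Omega(uv'+vu')\,dx+\int_\Gamma\gamma uu'\,dS .
\]
This symmetric bilinear form is bounded on $\fH$, and
$\beta(F,\cdot)=0$ only for $F=0$. For $F,F'\in\dom G$, Green's
formula gives the symmetric expression
\[
  \beta(GF,F')=\int_\Omega(vv'-\nabla u\cdot\nabla u')\,dx
  -\int_\Gamma\sigma uu'\,dS .
\]
Hence $\beta(e^{TG}F,F')=\beta(F,e^{TG}F')$ for all $F,F'\in\fH$.
Every root vector lies in the range of $e^{TG}$. So it is annihilated
by all the functionals $\beta(F,\cdot)$ with $F\in\ker e^{TG}$.
\end{proof}

\begin{proposition}\label{prop:plane}
Let $\Omega$ be any bounded domain with smooth boundary, and let
$\sigma=0$. There is a smooth $\gamma$ with $0<\gamma\le1$ that equals
$1$ at exactly one point, has a nondegenerate maximum there, and has
the following properties. Problem~\eqref{eq:wave} has disappearing
solutions, and the system of root vectors of $G$ has infinite defect.
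\end{proposition}

\begin{proof}
Let $x_0$ be a point of $\Gamma$ farthest from the origin, and let
$e=\nu(x_0)$. Then all $\kappa_j(x_0)<0$, and $(x-x_0)\cdot e<0$ on
$\ol\Omega\setminus\{x_0\}$. The function $\nu\cdot e$ has a
nondegenerate maximum at $x_0$, with $\alpha_j=\kappa_j(x_0)^2$.
Choose $\gamma$ equal to $\nu\cdot e$ near $x_0$ and such that
$0<\gamma<1$ on $\Gamma\setminus\{x_0\}$. For small $\delta>0$ we have
$\gamma=\nu\cdot e$ on $\Gamma\cap\{(x-x_0)\cdot e\ge-\delta\}$.

For $\phi\in C_0^\infty(-\delta,0)$ put
$u(x,t)=\phi((x-x_0)\cdot e-t)$. This function solves the wave
equation, and
$\partial_\nu u+\gamma u_t=(\nu\cdot e-\gamma)\phi'=0$ on $\Gamma$ for
$t\ge0$. It vanishes in $\Omega$ for $t\ge\delta$. It remains to apply
Lemma~\ref{lem:defect}.
\end{proof}

\begin{remark}
In this example $\omega(x_0)=-\sum\sqrt{\alpha_j}$,
so~\eqref{eq:nonres} fails for $m=0$. The requirement
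$\omega\not\equiv0$ in (A) cannot be dropped either. For the unit ball
in $\bR^3$ and $\gamma=\sigma=1$ we have $\omega\equiv0$, and the
functions $|x|^{-1}\phi(|x|-t)$ with $0\ne\phi\in C_0^\infty(0,1)$ are
disappearing solutions. We do not claim that conditions (A)--(C) are
necessary for an individual problem.
\end{remark}

\section{Disappearing solutions of the Maxwell system}\label{sec:maxwell}

Let $\Omega\subset\bR^3$ be the exterior of a smooth obstacle, and let
$n=-\nu$ be the normal pointing into $\Omega$. Consider the problem
\begin{gather}
  \partial_tE=\curl B,\quad\partial_tB=-\curl E,\quad\Div E=\Div B=0
  \quad\text{in }\Omega\times\bR_+,\label{eq:maxwell}\\
  E_{\rm tan}=\gamma(x)\,(n\times B)\quad\text{on }\Gamma\times\bR_+ .
  \label{eq:leont}
\end{gather}
Here $\gamma(x)$ is a positive number, as in~\cite{CPR16}, or more
generally a real symmetric positive definite operator in the tangent
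plane $T_x\Gamma$. The condition is dissipative: for real solutions
\[
  \frac d{dt}\int_\Omega(|E|^2+|B|^2)\,dx
  =-2\int_\Gamma\gamma\,(n\times B)\cdot(n\times B)\,dS\le0 .
\]

It was shown in~\cite{CPR11} that system~\eqref{eq:maxwell} has no
incoming spherical waves analogous to $|x|^{-1}\phi(|x|+t)$.
Proposition~\ref{prop:plane} suggests that a whole spherical front is
not needed. It is enough to have a wave near the set where the front
leaves $\ol\Omega$, and to make the boundary condition non-regular on
that set. Such local waves exist. They are the transverse spherical
waves known from the theory of conical antennas~\cite{Sch43}.

\begin{lemma}\label{lem:TEM}
Let $e_r=x/|x|$. Let $A$ be a smooth real vector field in an open
cone, homogeneous of degree $-1$, with $\curl A=0$, $\Div A=0$ and
$A\cdot e_r=0$. Then for every smooth $\phi$ the fields
\begin{equation}\label{eq:TEM}
  E=\phi(|x|+t)\,A,\qquad B=-\phi(|x|+t)\,e_r\times A
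\end{equation}
satisfy~\eqref{eq:maxwell} in the cone. For every vector $n$,
\begin{equation}\label{eq:nB}
  n\times B=\phi(|x|+t)\,\bigl((n\cdot e_r)A-(n\cdot A)e_r\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $\Div(e_r\times A)=A\cdot\curl e_r-e_r\cdot\curl A=0$ and
\begin{align*}
  \curl(e_r\times A)&=e_r\Div A-A\Div e_r+(A\cdot\nabla)e_r-(e_r\cdot\nabla)A\\
  &=|x|^{-1}(0-2A+A+A)=0 .
\end{align*}
So only derivatives of $\phi$ contribute. We get $\Div E=\Div B=0$ and
\[
  \curl E=\phi'\,e_r\times A=-\partial_tB,\qquad
  \curl B=-\phi'\,e_r\times(e_r\times A)=\phi'A=\partial_tE .
\]
Formula~\eqref{eq:nB} is the expansion of the double vector product.
\end{proof}

\begin{theorem}\label{th:maxwell}
In each of the following cases
problem~\eqref{eq:maxwell}--\eqref{eq:leont} has an
infinite-dimensional space of solutions that are smooth in
$\ol\Omega\times[0,\infty)$, have bounded support, and vanish for all
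$t$ larger than some $T$.

(i) The obstacle is the prolate spheroid
$x_1^2+x_2^2+x_3^2/L^2\le1$, $L>1$, and $\gamma$ is the scalar real
analytic function $(n\cdot e_r)^{-1}$.

(ii) The obstacle is arbitrary, and $\gamma$ is a suitable smooth
field of symmetric positive definite operators. It can be taken equal
to the identity outside any given neighborhood of any given point
$x_0\in\Gamma$.
\end{theorem}

\begin{proof}
\textbf{(i)} On the spheroid $n\cdot e_r>0$, so $\gamma$ is positive
and analytic. The field
\[
  A=\frac{(-x_2,\,x_1,\,0)}{x_1^2+x_2^2}
\]
satisfies the assumptions of Lemma~\ref{lem:TEM} off the $x_3$-axis.
Take $\phi\in C_0^\infty(1,L)$. Points of the axis that belong to
$\ol\Omega$ satisfy $|x|\ge L$. So for $t\ge0$ the factor
$\phi(|x|+t)$ vanishes near them. Hence~\eqref{eq:TEM}, extended by
zero to the axis, is a smooth solution of~\eqref{eq:maxwell} in
$\ol\Omega\times[0,\infty)$.

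Since $\Gamma$ is a surface of revolution, $n\cdot A=0$.
By~\eqref{eq:nB}, $n\times B=(n\cdot e_r)E$ and $E=E_{\rm tan}$, which
is~\eqref{eq:leont}. We have $|x|\ge1$ in $\ol\Omega$, so the solution
vanishes for $t\ge L-1$. Its initial values on the plane $x_3=0$
determine $\phi$.

\textbf{(ii)} Choose a small closed ball contained in the obstacle
that meets $\ol\Omega$ only at $x_0$. Let $\rho$ be its radius. Take
its center as the origin, and let $x_0=(0,0,\rho)$. Then $n=e_r$ at
$x_0$. The function $x_1/(|x|+x_3)$ is the real part of a
stereographic coordinate of $e_r$. So in the half-space $x_3>0$ it is
harmonic, homogeneous of degree zero, and has no critical points. Its
gradient $A$ satisfies the assumptions of Lemma~\ref{lem:TEM} there.

Near $x_0$ consider the tangent fields
\[
  p:=A_{\rm tan},\qquad q:=(n\cdot e_r)A-(n\cdot A)e_r .
\]
They satisfy $p\cdot q=A\cdot q=(n\cdot e_r)|A|^2>0$ near $x_0$.
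Therefore the formula
\[
  Zv:=\frac{p\cdot v}{p\cdot q}\,p+v-\frac{q\cdot v}{|q|^2}\,q,
  \qquad v\in T_x\Gamma,
\]
defines a smooth field of symmetric positive definite operators with
$Zq=p$. Put $\gamma=\chi Z+(1-\chi)I$, where $0\le\chi\le1$ is a
smooth function with small support that equals $1$ near $x_0$.

As $\delta\to0$, the sets $\ol\Omega\cap\{|x|\le\rho+\delta\}$ shrink
to $x_0$. Fix $\delta>0$ so small that this set lies in $\{x_3>0\}$
and $\chi=1$ on its intersection with $\Gamma$. For
$\phi\in C_0^\infty(\rho,\rho+\delta)$ the fields~\eqref{eq:TEM},
extended by zero, solve~\eqref{eq:maxwell}. On $\Gamma$ we have
$E_{\rm tan}=\phi p$ and $n\times B=\phi q$, so~\eqref{eq:leont}
holds. The solution vanishes for $t\ge\delta$. For small $\delta$ its
initial values on the normal at $x_0$ determine $\phi$.
\end{proof}

\begin{remark}
Part (ii) applies to the ball, the obstacle considered
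in~\cite{CPR11}. In part (i) the obstacle tends to the ball and
$\gamma\to1$ as $L\to1$. By Corollary~\ref{cor:main}(iii), the scalar
problem~\eqref{eq:wave} with $\sigma=0$ has no disappearing solutions
outside the same spheroid, whatever $\gamma$ is. So convexity excludes
disappearing acoustic waves but not electromagnetic ones. We do not
know whether problem~\eqref{eq:maxwell}--\eqref{eq:leont} can have
disappearing solutions when $\gamma\equiv1$.
\end{remark}

\end{document}
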